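\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\indent\sc Example}

\begin{document}
\pagestyle{plain}

\title{A short proof of the local criteria for non-embeddability of Levi-flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Koike and Ogawa's criteria for the smooth non-embeddability of Levi-flat manifolds.
In place of Ueda's obstruction theory we use the Taylor series of the embedding itself, which converges after a change of parameters.
The proof needs neither an elliptic curve nor a contracting holonomy.
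\end{abstract}

\maketitle

\section{Introduction}

When does the holonomy of a Levi-flat manifold prevent it from being a smooth real hypersurface of a complex manifold?
Koike and Ogawa \cite{KO} found an obstruction which lives on an arbitrarily small neighborhood of an elliptic curve in a leaf.
The purpose of this paper is to prove their theorem by a direct and elementary argument.

A \emph{Levi-flat manifold} $(M,\mathcal F,J_{\mathcal F})$ is a $(2n+1)$-manifold with a codimension one foliation whose leaves carry smoothly varying complex structures.
A \emph{Levi-flat embedding} is a leafwise holomorphic $C^\infty$-embedding of $M$ into a complex $(n+1)$-manifold.
Barrett \cite{B} proved that the Reeb foliation of $S^3$ has no such embedding.
He applied a theorem of Ueda \cite{U} to the torus leaf, whose holonomy is \emph{$C^\infty$-flat}, that is, tangent to the identity to infinite order.
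Further restrictions in dimension three are due to Barrett and Inaba \cite{BI} and to Inaba \cite{I}.
Della Sala \cite{D} carried Barrett's method over to compact leaves of higher dimension.
The theorem of Koike and Ogawa requires no compact leaf.

\begin{theorem}\label{thm:main}
Let $C$ be a compact complex hypersurface in a leaf $L$ of a Levi-flat $(2n+1)$-manifold $(M,\mathcal F,J_{\mathcal F})$, and let $E\subset C$ be an elliptic curve.
Suppose that $C$ has a neighborhood $\mathcal U$ in $M$ with the following properties.
\begin{itemize}
\item[(i)] The holonomy group of $\mathcal U\cap L$ is infinite cyclic, and is generated by the holonomy along a loop in $E$, which is $C^\infty$-flat and contracting.
\item[(ii)] There is a $C^\infty$-retraction $p\colon\mathcal U\to\mathcal U\cap L$ which is locally biholomorphic and surjective on each leaf.
\item[(iii)] $C$ is the zero set of a holomorphic function $f$ on $\mathcal U\cap L$.
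\end{itemize}
Then $M$ has no Levi-flat $C^\infty$-embedding into a complex $(n+1)$-manifold.
\end{theorem}

The main result \cite[Theorem 1.1]{KO} is the case $n=2$, $C=E$, and \cite[Theorem 1.3]{KO} is the case ${\rm div}(f)=C$.
We deduce both from a more general statement, in which a \emph{CR map} means a smooth, leafwise holomorphic map.

\begin{theorem}\label{thm:general}
Let $M$ be a Levi-flat hypersurface in a complex manifold $X$, and let $C$ be a compact connected complex submanifold of codimension $d\ge0$ in a leaf $L$.
Suppose that
\begin{itemize}
\item[(a)] the holonomy along every loop in $C$ is $C^\infty$-flat, and
\item[(b)] there is a CR map $F$ from a neighborhood of $C$ in $M$ to $\mathbb C^d$ such that $F|_C=0$ and $F|_L$ has rank $d$ along $C$.
\end{itemize}
Then the holonomy along every loop in $C$ is the identity.
\end{theorem}

For $d=0$, condition (b) is empty, and we get the following.

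\begin{corollary}\label{cor:leaf}
A Levi-flat manifold has no Levi-flat $C^\infty$-embedding if the holonomy group of some compact leaf is non-trivial and consists of $C^\infty$-flat germs.
\end{corollary}

In \cite{D} this is proved when the holonomy is contracting and the holonomy covering extends through its ends.
It is suggested there, at the end of the arXiv version, that flatness alone may be enough.

As in \cite{B} and \cite{KO}, the proof has two steps: we construct a holomorphic function $h$ near $C$, and then study it on the nearby leaves.
Under assumption (b), the set $N:=F^{-1}(0)$ is, near $C$, a submanifold of $M$ which contains $C$ as a real hypersurface.
The first step is the following.

\begin{proposition}\label{prop:h}
Under the assumptions of Theorem \ref{thm:general}, there is a holomorphic function $h$ on a neighborhood of $C$ in $X$ such that $h|_C=0$ and ${\rm Re}\,h|_N$ has no critical point on $C$.
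\end{proposition}

In \cite{KO}, the function $h$ is built order by order.
This takes the approximate coordinates of Barrett and Forn{\ae}ss, two doubly indexed families of obstruction classes, a jet extension property which makes their vanishing independent of choices, and a coupled system of functional equations.
Koike's later Ueda theory in arbitrary codimension \cite{K} also proceeds through obstruction classes.
Our observation is that no formal solution has to be constructed, because $M$ already supplies one.
The fibers of $F$ in the plaques of $\mathcal F$ are local complex deformations of $C$, and by (a) they fit together to infinite order.
Their Taylor series therefore solves the gluing equation exactly.
Once normalized at one point of $C$, it converges by Montel's theorem and a single recursive inequality.
In the second step, the open mapping theorem shows that $h$ is constant on the leaves of $N$.
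This replaces the study of the conformal type of the end of a leaf, for which the elliptic curve and the contraction were needed.

The tools are classical.
The description of deformations by local graphs, the linear estimate of Lemma \ref{lem:estimate} and the use of majorants go back to Kodaira and Spencer \cite{KS}, \cite{Kod}; for the Banach space point of view see \cite{Dou}, \cite{N}.
Recovering defining functions by inverting a family of graphs is the device of \cite[\S4]{U}, also used in \cite{KO} and \cite{K}.
The second step is close in spirit to Inaba's results \cite{I} on the leafwise constancy of CR functions.
No theorem from these papers is assumed below.

In \S2 we fix transverse coordinates and prove a convergence lemma.
Proposition \ref{prop:h} is proved in \S3, and the two theorems in \S4.
In \S5 we give two examples; the second shows that assumptions (ii) and (b) cannot be omitted.

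As in \cite{KO}, manifolds, hypersurfaces and foliations are smooth and have no singularities.
We allow $L$ to be a boundary leaf.
In that case transverse coordinates take values in $[0,\varepsilon)$ and Taylor expansions are one-sided; nothing else changes.

\section{Preliminaries}

\subsection{Levi-flat manifolds}\label{sec:levi}

A foliation chart of $M$ consists of a CR map to $\mathbb C^n$ and a \emph{transverse coordinate}, that is, a real function without critical points which is constant on plaques; together they form a smooth chart.
The germ of a transverse coordinate $u$ can be continued along any path in a leaf.
If $u$ vanishes at the base point, continuation around a loop turns $u$ into $\varphi\circ u$, where the germ $\varphi$ at $0\in\mathbb R$ is the holonomy along the loop (or its inverse, according to convention).
A germ $\varphi$ is \emph{contracting} if $|\varphi(u)|<|u|$ for small $u\ne0$; it then has infinite order.
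The $C^\infty$-flat germs form a normal subgroup of the group of germs of diffeomorphisms fixing $0$.

Assume (a).
Take a transverse coordinate vanishing at one point of $C$, and continue it to each $a\in C$ along some path in $C$.
This gives a transverse coordinate $u_a$ near $a$ which vanishes on $C$.
Two such continuations differ by the holonomy along a loop in $C$. Hence
\begin{equation}\label{eq:flat}
u_a-u_b\ \text{ vanishes to infinite order along $C$, wherever it is defined.}
\end{equation}

\subsection{Power series in Banach spaces}\label{sec:banach}

Let $\mathcal B$ and $\mathcal B'$ be complex Banach spaces.
Let $\Phi$ be a bounded map from a ball around $0\in\mathcal B$ to $\mathcal B'$ which is holomorphic on complex affine lines and satisfies $\Phi(0)=0$.
By Cauchy's inequalities and the polarization formula (see \cite[Chapters I, II]{M}), there are $R>0$ and $\nu$-linear maps $\Phi_\nu$ such that, near $0$,
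\begin{equation}\label{eq:series}
\Phi(s)=\sum_{\nu\ge1}\Phi_\nu(s,\dots,s),\qquad \|\Phi_\nu\|\le R^\nu .
\end{equation}
If $\mathcal B'$ is a space of bounded functions with the supremum norm, it suffices to check holomorphy after evaluation at each point, again by Cauchy's inequalities.
Using \eqref{eq:series}, we may substitute into $\Phi$ any formal series $\sigma=\sum_{|\alpha|\ge1}\sigma_\alpha t^\alpha$ in $t=(t_1,\dots,t_r)$ with coefficients in $\mathcal B$.

\begin{lemma}\label{lem:conv}
Let $\ell\colon\mathcal B\to\mathbb C^r$ be linear, and suppose that $\|s\|\le K\|\Phi_1s\|$ for all $s\in\ker\ell$ and some constant $K>0$.
Then any formal series $\sigma$ as above with $\Phi(\sigma)=0$ and $\ell(\sigma)=t$ converges absolutely near $0\in\mathbb C^r$.
\end{lemma}

\begin{proof}
For $|\alpha|\ge2$ we have $\sigma_\alpha\in\ker\ell$.
Since the coefficient of $t^\alpha$ in $\Phi(\sigma)$ is zero,
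\[
\|\sigma_\alpha\|\le K\|\Phi_1\sigma_\alpha\|
\le K\sum_{\nu\ge2}R^\nu\sum_{\beta_1+\dots+\beta_\nu=\alpha}\|\sigma_{\beta_1}\|\cdots\|\sigma_{\beta_\nu}\|,
\]
where $1\le|\beta_i|<|\alpha|$.
Thus the sums $a_q:=\sum_{1\le|\alpha|\le q}\|\sigma_\alpha\|\rho^{|\alpha|}$ satisfy
\[
a_{q+1}\le a_1+K\sum_{\nu\ge2}(Ra_q)^\nu .
\]
Choose $\rho>0$ so small that $K\sum_{\nu\ge2}(2Ra_1)^\nu\le a_1$.
By induction, $a_q\le2a_1$ for all $q$.
\end{proof}

\section{Local graphs and their Taylor series}

In this section we assume (a) and (b), and put $m:=\dim C$ and $r:=d+1$.

\subsection{Local graphs}

Near $a\in C$, take holomorphic coordinates $(x,w)\in\mathbb C^m\times\mathbb C^r$ of $X$, centered at $a$, with $C=\{w=0\}$.
By (b), $(x,F,u_a)$ is a foliation chart of $M$ near $a$.
So on $M$ we can write
\[
w=S(x,t),\qquad t=(F,u_a)\in\mathbb C^d\times\mathbb R,
\]
where $S$ is smooth, is holomorphic in $x$ and $t_1,\dots,t_d$, and vanishes for $t=0$.
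From now on we evaluate $S$ only at real $t\in\mathbb R^r$.

The $r\times r$ matrix $A(x):=(\partial S/\partial t)(x,0)$ is holomorphic in $x$.
Its first $d$ columns form a complex basis of $TL/TC\subset TX/TC\cong\mathbb C^r$.
Its last column lies outside this subspace, because $\partial/\partial u_a$ is not tangent to $L$.
Hence $A(x)$ is invertible.
Replacing $w$ by $A(x)^{-1}w$, we may assume that
\begin{equation}\label{eq:normal}
S(x,t)=t+O(|t|^2).
\end{equation}
Rescale $x$ so that both charts contain a neighborhood of $\{|x|\le2,\ w=0\}$.
By compactness, we can select finitely many such charts, with data $(x_j,w_j,u_j,S_j)$, so that the smaller of the balls
\[
U_j':=\{|x_j|<1,\ w_j=0\}\ \subset\ U_j:=\{|x_j|<2,\ w_j=0\}
\]
cover $C$.
We identify $U_j$ with its image under $x_j$.

\subsection{The gluing equation}

Let $\mathcal B$ be the space of families $s=(s_j)$ of bounded holomorphic maps $s_j\colon U_j\to\mathbb C^r$.
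Let $\mathcal B'$ be the space of families, indexed by $(j,k)$, of bounded maps $U_j\cap U_k'\to\mathbb C^r$.
Both carry the supremum norm.

For $s\in\mathcal B$ and $x\in U_j\cap U_k'$, let $P\in X$ be the point with $(x_j,w_j)(P)=(x,s_j(x))$.
As $\overline{U_j}\cap\overline{U_k'}$ is compact, $P$ lies in the $k$-th chart and $|x_k(P)|<2$ whenever $s$ is in a fixed small ball of $\mathcal B$.
On this ball we define
\[
\Phi(s)_{jk}(x):=w_k(P)-s_k(x_k(P)).
\]
This vanishes exactly when $P$ also lies on the graph of $s_k$.
The map $\Phi$ is bounded, $\Phi(0)=0$, and each $\Phi(s)_{jk}(x)$ is holomorphic in $s$ on complex lines.
So \S\ref{sec:banach} applies.
The linear part of $\Phi$ is $(\Phi_1s)_{jk}=g_{kj}s_j-s_k$, where $g_{kj}:=(\partial w_k/\partial w_j)|_C$.

For small $t\in\mathbb R^r$ put $S(t):=(S_j(\cdot,t))_j\in\mathcal B$.
Each $S_j$ is smooth near $\overline{U_j}\times\{0\}$ and holomorphic in $x$.
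Hence the Taylor series $\widehat S$ of $S(t)$ at $t=0$ has coefficients in $\mathcal B$, and is an asymptotic expansion of $S(t)$ in the norm of $\mathcal B$.

\begin{lemma}\label{lem:formal}
We have $\Phi(\widehat S)=0$ as a formal series. Moreover, $(\Phi_1s)_{jk}=s_j-s_k$.
\end{lemma}

\begin{proof}
For $s=S(t)$, the point $P$ above is the point of $M$ with $x_j(P)=x$ and $(F,u_j)(P)=t$.
Its distance from $x\in C$ is $O(|t|)$.
Put $t':=(F,u_k)(P)\in\mathbb R^r$.
By \eqref{eq:flat}, $t'-t=O(|t|^q)$ for every $q$, uniformly in $x\in U_j\cap U_k'$.
Since $P\in M$, we have $w_k(P)=S_k(x_k(P),t')$. Therefore
\[
\Phi(S(t))_{jk}(x)=S_k(x_k(P),t')-S_k(x_k(P),t)=O(|t|^q)
\]
for every $q$, uniformly in $x$.
So the asymptotic expansion $\Phi(\widehat S)$ of $\Phi(S(t))$ is zero.
By \eqref{eq:normal} its linear term is $g_{kj}t-t$, and hence $g_{kj}$ is the identity matrix.
\end{proof}

Fix a point $o\in U_1'$, and define $\ell\colon\mathcal B\to\mathbb C^r$ by $\ell(s):=s_1(o)$.

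\begin{lemma}\label{lem:estimate}
There is $K>0$ such that $\|s\|\le K\|\Phi_1s\|$ for all $s\in\ker\ell$.
\end{lemma}

\begin{proof}
Otherwise there are $s^{(i)}\in\ker\ell$ with $\|s^{(i)}\|=1$ and $\Phi_1s^{(i)}\to0$.
By Montel's theorem, we may assume that $s^{(i)}_k$ converges uniformly on $U_k'$ for each $k$.
The limits agree on overlaps and define a holomorphic map $C\to\mathbb C^r$ vanishing at $o$.
This map is zero, as $C$ is compact and connected.
Since the $U_k'$ cover $C$, we get the contradiction
\[
1=\|s^{(i)}\|\le\|\Phi_1s^{(i)}\|+\max_k\sup_{U_k'}|s^{(i)}_k|\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:h}}

By \eqref{eq:normal}, the formal series $\theta:=\ell(\widehat S)=t+\cdots$ has a formal inverse under composition.
Put $\sigma:=\widehat S\circ\theta^{-1}$.
Then $\ell(\sigma)=t$, and $\Phi(\sigma)=0$ by Lemma \ref{lem:formal}.
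By Lemmas \ref{lem:estimate} and \ref{lem:conv}, $\sigma$ converges.
Its components are holomorphic maps $\sigma_j(x,t)=t+O(|t|^2)$, and $\Phi(\sigma(t))=0$ for all small $t\in\mathbb C^r$.

By the implicit function theorem, the equation $w_j=\sigma_j(x_j,H_j)$ has a unique small solution
\[
H_j=w_j+O(|w_j|^2),
\]
holomorphic near $U_j'$ in $X$.
Let $P\in X$ be close to a point of $U_j'\cap U_k'$, and put $t:=H_j(P)$.
Then $P$ lies on the graph of $\sigma_j(\cdot,t)$.
Since $\Phi(\sigma(t))=0$, it also lies on the graph of $\sigma_k(\cdot,t)$, so $H_k(P)=t$.
Thus the $H_j$ define one holomorphic map to $\mathbb C^r$ on a neighborhood of $C$.
Let $h$ be its last component.
On $N$, with coordinates $(x_j,u_j)$, equation \eqref{eq:normal} gives $w_j=(0,\dots,0,u_j)+O(u_j^2)$.
Hence $h|_N=u_j+O(u_j^2)$, which proves the proposition.
\qed

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:general}}

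\subsection{Proof of Theorem \ref{thm:general}}

Near $C$, the manifold $N$ is transverse to $\mathcal F$.
It is therefore foliated by the complex $m$-dimensional submanifolds $\{F=0,\ u_j={\rm const}\}$ of $X$.
This foliation has $C$ as a leaf, with the same holonomy as $\mathcal F$ along loops in $C$.

Take $h$ as in Proposition \ref{prop:h}.
After shrinking $N$, we may identify it smoothly with the product of $C$ and an interval, so that ${\rm Re}\,h$ is the second projection.
Each level set $\Sigma$ of ${\rm Re}\,h$ in $N$ is then a compact connected manifold of real dimension $2m$.

Let $Z\subset\Sigma$ be the non-empty closed set on which ${\rm Im}\,h|_\Sigma$ attains its maximum.
Let $z\in Z$, and let $D$ be a connected plaque of $N$ through $z$.
The holomorphic function $h|_D$ omits all the values $h(z)+\sqrt{-1}\,\delta$ with $\delta>0$, since a point with such a value would belong to $\Sigma$.
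By the open mapping theorem, $h|_D$ is constant, and so $D\subset Z$.
As $D$ and $\Sigma$ have the same dimension, $D$ is open in $\Sigma$.
Thus $Z$ is open and closed, and $Z=\Sigma$.

It follows that $h$ is constant on every plaque of $N$.
So ${\rm Re}\,h$ is a single-valued transverse coordinate on $N$, and the holonomy along $C$ is trivial.
\qed

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that $M$ is a Levi-flat hypersurface in a complex manifold.
We work near the connected component of $C$ containing $E$, which we again call $C$.
Let $\gamma$ be the loop in (i) and $\varphi$ its holonomy.
By (ii), $f\circ p$ is a CR function which extends $f$.
If $f$ vanishes to order one along $C$, then Theorem \ref{thm:general} with $F=f\circ p$ gives $\varphi={\rm id}$, a contradiction.

If $f$ vanishes to order $\lambda>1$, we pass to a nearby fiber.
Locally $f$ is the $\lambda$-th power of a coordinate.
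So there are a connected neighborhood $V$ of $C$ in $\mathcal U\cap L$ and a disc $\Delta$ around $0$ such that $f\colon V\to\Delta$ is proper and has neither zeros nor critical points outside $C$.
By Ehresmann's theorem, $V\setminus C\to\Delta\setminus\{0\}$ is a fiber bundle.

Push $\gamma$ off $C$ inside $V$, to a loop based at a point $b$, and let $k$ be the winding number of $f\circ\gamma$ around $0$.
Let $\mu$ be a meridian of $C$ based at $b$.
It is null-homotopic in $V$, and $f\circ\mu$ has winding number $\lambda$.
The image of $\gamma^\lambda\mu^{-k}$ under $f$ has winding number zero.
Hence $\gamma^\lambda\mu^{-k}$ is homotopic to a loop in the component $C'$ of the fiber through $b$.
The holonomy along this loop is conjugate to $\varphi^\lambda\ne{\rm id}$.
But the compact manifold $C'$ satisfies (a) by (i), and satisfies (b) with $F=f\circ p-f(b)$.
This contradicts Theorem \ref{thm:general}.
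\qed

\section{Some examples}

\begin{example}
Let $C$ be a compact Riemann surface of genus at least two.
Let $\varphi$ be a diffeomorphism of $\mathbb R$ with $\varphi(u)=u+e^{-1/u^2}\sin(1/u)$ near $0$.
Let $M_0$ be the suspension of a surjection $\pi_1(C)\to\langle\varphi\rangle$, and put $M:=M_0\times\mathbb C$.
Theorem \ref{thm:general}, with $F$ the second projection, shows that $M$ has no Levi-flat embedding.
Here $M$ has no compact leaf, no leaf contains an elliptic curve, and $\varphi$ is not contracting.
\end{example}

\begin{example}
Let $X$ be the quotient of $\mathbb C^3$ by the group generated by
\[
(z,y,w)\mapsto(z+1,y,w),\qquad (z,y,w)\mapsto(z+\sqrt{-1},\,y+w,\,w),
\]
and let $E$ be the elliptic curve $\{y=w=0\}$.
For small real $u\neq0$ consider the equation
\begin{equation}\label{eq:example}
w^{-2}=\log\bigl(e^{1/u^2}-y/w\bigr),
\end{equation}
with the principal branch of the logarithm.
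With $w=uv$ it reads
\[
v^{-2}=1+u^2\log\bigl(1-yv^{-1}u^{-1}e^{-1/u^2}\bigr),
\]
which is smooth across $u=0$.
By the implicit function theorem, for small $(y,u)$ there is a unique solution $v(y,u)$ near $1$.
It is smooth, is holomorphic in $y$, and satisfies $v(y,0)=1$.
The complex surfaces $\{w=u\,v(y,u)\}$ thus foliate a smooth real hypersurface near $\{y=w=0\}$ in $\mathbb C^3$.

The germ $\varphi(u):=u\bigl(1+u^2\log(1+e^{-1/u^2})\bigr)^{-1/2}$ is $C^\infty$-flat and contracting, and $e^{1/\varphi(u)^2}=e^{1/u^2}+1$.
So \eqref{eq:example} is invariant under $(y,u)\mapsto(y+w,\varphi(u))$.
The hypersurface therefore descends to a Levi-flat hypersurface near $E$ in $X$, and the holonomy group of its leaf $L\subset\{w=0\}$ is generated by $\varphi$.
The function $f=y$ is well defined on $L$ and has divisor $E$.
Hence conditions (i) and (iii) of Theorem \ref{thm:main} alone do not obstruct an embedding.
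\end{example}

\end{document}
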